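# Non-Gaussian fluctuations of the Lyapunov exponent in 2D disordered systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the finite length Lyapunov exponent of a localized $L\times L$ Anderson model has a strongly asymmetric distribution. It exceeds the inverse localization length by a fixed amount with probability at most $e^{-cL^2}$, and falls short by a fixed small amount with probability at least $e^{-CL}$. All positive moments of the resistance therefore grow at the typical rate, in contrast to one dimension. At strong disorder we also show that the bulk of the conductance distribution can be asymptotically log-normal for at most one integer aspect ratio.

## I. Introduction

Single parameter scaling (SPS) asserts that the statistics of a disordered sample of size $L$ depend only on $L/\xi$, where $\xi$ is the localization length [1]. In a weakly disordered wire this takes a definite form. The finite length Lyapunov exponent (LE) $\gamma_L$ is normal, and the ratio $\Sigma=L\,\mathrm{var}(\gamma_L)/\langle\gamma_L\rangle$ equals one [2,3]. For such a law

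$$\frac1L\ln\langle e^{qL\gamma_L}\rangle\simeq\frac1\xi\Big(q+\frac{\Sigma q^2}{2}\Big).\tag{1}$$

Because of the quadratic term, the mean resistance of a wire ($q=2$) grows at twice the rate of the typical resistance.

Slevin, Asada and Deych [4] computed $\gamma_L$ for $L\times L$ samples. They found a roughly normal distribution, and a ratio $\Sigma$ that collapses onto one decreasing function of $L/\xi$. They suggested that $\Sigma$ levels off for $L\gg\xi$. The 2D insulator would then differ from a wire only through the value of this constant.

Later simulations point elsewhere. They indicate that the variance of the log conductance grows as $L^{2/3}$, with Tracy–Widom statistics [5,6], as an analogy with directed polymers suggests [7]. For the Anderson model this picture rests on numerics and on a forward scattering approximation. Tracy–Widom fluctuations have been proved for a special operator with random hopping [8], and variance lower bounds are known on strips [9]. We know of no earlier proof that the 2D Anderson insulator departs from Eq. (1).

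Our objective is to give one. It holds throughout the fractional moment regime of localization, at energies inside the spectrum, and for the LE exactly as defined in Ref. [4]. We find that the two tails of $\gamma_L$ decay on different scales, $L^2$ and $L$. For $q\ge0$ the right side of Eq. (1) must be replaced by $q/\xi$ exactly.

An asymmetry of this kind is known in first passage percolation, starting with Kesten [10], and for polymers with positive weights [11]. There the argument is that many disjoint corridors must all be blocked. That argument fails for waves, because interference with the rest of the sample can cancel the amplitude of an open corridor. We replace it by a lower bound on a determinant of order $L$, which counts linearly independent transmission channels.

## II. Model and method

### A. The transfer matrix and the localized regime

A site $x=(x_1,x_2)$ lies in layer $x_1\in\{1,\dots,L\}$ and row $x_2\in\mathbb Z/N\mathbb Z$. Unless stated otherwise, $N=L$. The Hamiltonian is

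$$(H\psi)(x)=V_x\psi(x)-\sum_{y\sim x}\psi(y),$$

with independent $V_x$ uniform on $[-W/2,W/2]$. Let $\Psi_n$ and $h_n$ be the restrictions of $\psi$ and $H$ to layer $n$. At energy $E$,

$$\begin{pmatrix}\Psi_{n+1}\\ \Psi_n\end{pmatrix}=M_n\begin{pmatrix}\Psi_n\\ \Psi_{n-1}\end{pmatrix},\qquad M_n=\begin{pmatrix}h_n-E&-1\\1&0\end{pmatrix},$$

and we put $M=M_L\cdots M_1$.

Write $|x|$ for the maximum norm, $|x|_1$ for the sum norm, and $G_U=(H_U-E)^{-1}$ for the Green function of a region $U$. We assume that, for some $s\in(0,1)$ and $m>0$,

$$\langle|G_U(x,y)|^s\rangle\le Ce^{-sm|x-y|}\tag{2}$$

for all finite rectangles $U\subset\mathbb Z^2$ and all $x,y\in U$. This standard criterion for localization holds at every $E$ when $W$ is large [12].

Constants $C$ depend only on $W$, $E$ and the constants in Eq. (2). "With high probability" means with probability tending to one.

### B. Definitions of the LE

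Our results cover three definitions.

1. Factor $MQ_0=QDR$, with $Q_0,Q$ orthogonal, $D$ positive diagonal and $R$ unit upper triangular. Set $L\gamma_L=\ln D_N$. This is the main definition of Ref. [4].
2. Let $e^{\pm\nu_j}$, with $\nu_j\ge0$, be the singular values of $M$. Set $L\gamma_L=\min_j\nu_j$.
3. Set $L\gamma_L=-\frac12\ln g$, where $g=\sum_j\cosh^{-2}\nu_j$ is the conductance.

The last two values of $L\gamma_L$ differ by at most $\frac12\ln4N$.

In the first definition $Q_0$ is independent of the sample and *admissible*. This means that the Wronskian

$$\omega\big((\alpha,\beta),(\alpha',\beta')\big)=\alpha\cdot\beta'-\beta\cdot\alpha'$$

vanishes on the span of its first $N$ columns. Since $M$ preserves $\omega$, the matrix $Q$ is again admissible. The stationary $Q_0$ of Ref. [4] is admissible, because there this span is the expanding Oseledets subspace.

### C. Reduction to a boundary value problem

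Consider the solution $\psi$ of the Schrödinger equation with

$$A\Psi_1+B\Psi_0=b,\qquad\Psi_{L+1}=i\Psi_L.\tag{3}$$

Here $\|b\|=1$, the $N\times2N$ matrix $(A,B)$ has orthonormal rows, and $\mathrm{Im}\,\Psi_1^\dagger\Psi_0\ge0$ on its kernel. We need two cases.

For an admissible $Q_0$ with columns $w_j$, impose $\omega((\Psi_1,\Psi_0),w_j)=\delta_{jN}$ for $j\le N$. Write $Mw_j=(\alpha_j,\beta_j)$, and let $Y$ have columns $i\beta_j-\alpha_j$. Conservation of $\omega$ gives $(Y^T\Psi_L)_j=\delta_{jN}$. By admissibility, $Y^\dagger Y$ is the real Gram matrix of the $Mw_j$. Hence

$$\|\Psi_L\|^2=[(Y^\dagger Y)^{-1}]_{NN}=D_N^{-2}.$$

For the conductance take $(A,B)=(-i,1)/\sqrt2$. In the amplitudes $\Psi_{n+1}\pm i\Psi_n$, the diagonal blocks of $M$ have singular values $\cosh\nu_j$. This gives $g=2\sum_b\|\Psi_L\|^2$, with $b$ running over the standard basis.

It thus suffices to study $-\ln\|\Psi_L\|$. All bounds will be uniform in $(A,B,b)$, so by continuity we may take $B$ invertible. Then $\psi=\mathcal GB^{-1}b$, with the source in layer 1, where

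$$\mathcal G=\mathcal H^{-1},\qquad\mathcal H=H-E+B^{-1}A\,P_1-iP_L,$$

and $P_n$ projects on layer $n$. The matrix $\mathcal H$ is symmetric and $\mathrm{Im}\,\mathcal H\le0$. Iterating from the right gives

$$\|\Psi_n\|\le e^{C(L-n)}\|\Psi_L\|.\tag{4}$$

The same holds for the column $\mathcal G(\cdot,z)$ when $n\ge z_1$.

**Lemma 1.** (a) $e^{-CL}\le\|\Psi_L\|\le e^{CL}$, and $|\mathcal G(y,z)|\le e^{CL}$ if $y_1\ge z_1$.

(b) $\|\psi\|\le C(1+\|\mathcal G\|)$.

(c) $\Pr(\|\mathcal G\|>t)\le CL^2/t$ and $\Pr(\|G_U\|>t)\le C|U|/t$.

*Proof.* The vector $w=(\Psi_1,\Psi_0)$ lies at distance one from the kernel of $(A,B)$, so $1\le\|w\|\le e^{CL}\|\Psi_L\|$. The current $\mathrm{Im}\,\Psi_n^\dagger\Psi_{n+1}$ is conserved. It equals $\|\Psi_L\|^2$ on the right and is at most $C\|w\|$ on the left. This proves the first part of (a). With $b=0$, conservation of current also shows that $\mathcal H$ is invertible.

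For $u=\mathcal G(\cdot,z)$ we have $\|P_Lu\|^2\le\mathrm{Im}\,u(z)\le e^{CL}\|P_Lu\|$. With Eq. (4) this gives the rest of (a).

For (b), let $(\chi_1,\chi_0)=(A,B)^\dagger b$ and place $\chi_1$ in layer 1. Then $\|\mathcal H(\psi-\chi_1)\|\le C$.

Part (c) is Wegner's estimate [13]. Put $\mathcal G_t=(\mathcal H-i/t)^{-1}$. If $\|\mathcal G\|>t$, then $\mathrm{tr}\,\mathrm{Im}\,\mathcal G_t\ge\|\mathcal G_t\|^2/t\ge t/4$. Averaging over $V_x$ gives $\langle\mathrm{Im}\,\mathcal G_t(x,x)\rangle\le\pi/W$, and Markov's inequality applies. The proof for $G_U$ is the same. ∎

### D. Dependence on the site energies

As in Ref. [9], we treat minors as polynomials in the site energies. They are *multi-affine*, that is, of degree at most one in each variable.

**Lemma 2.** Let $p\not\equiv0$ be multi-affine in $n$ site energies. Let $\langle\cdot\rangle_S$ denote the average over the energies in a set $S$.

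(a) For any complex values $v_x$, $x\in S$,

$$\langle\ln|p|\rangle_S\ge\ln|p(V_S=v)|-\sum_{x\in S}\ln\big[C(1+|v_x|)\big].$$

Also $\langle\ln|p|\rangle_S\ge\ln|p_S|-C|S|$, where $p_S$ is the coefficient of $\prod_{x\in S}V_x$.

(b) If $F$ is the logarithm of the modulus of a ratio of two such polynomials, then

$$\langle e^{\lambda(F-\langle F\rangle)}\rangle\le e^{C\lambda^2n}\qquad(|\lambda|\le1/8).$$

*Proof.* Uniformly in complex $\alpha,\beta$, the ratio $|\alpha V+\beta|/(|\alpha|+|\beta|)$ is bounded and has a bounded moment of order $-1/2$. Applying this to one variable at a time gives (a).

By Jensen's inequality, it also shows that each martingale difference $\delta$ of $\ln|p|$ has $e^{|\delta|/2}$ of bounded conditional mean. The conditional mean of $e^{\lambda\delta}$ is then at most $e^{C\lambda^2}$ for $|\lambda|\le1/4$. Multiplying these bounds and using Cauchy–Schwarz gives (b). ∎

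**Lemma 3.** Let $u$ be $\mathcal G$ applied to a fixed source. For all sites $y,z$,

$$\Pr\big(|u(y)|<\delta\,|\mathcal G(y,z)u(z)|\big)\le C\delta.$$

The same holds with $G_U$ in place of $\mathcal G$.

*Proof.* The Schur complement at $z$ gives

$$\mathcal G(z,z)=\frac1w,\quad u(z)=\frac\beta w,\quad\mathcal G(y,z)=\frac{\beta'}w,\quad u(y)=\alpha+\frac{\beta\beta'}w.\tag{5}$$

Here $w=V_z-\sigma_z$, and $\sigma_z,\alpha,\beta,\beta'$ do not depend on $V_z$. The event requires $|w(1+\theta w)|<\delta$, with $\theta=\alpha/(\beta\beta')$. This forces $w$ to lie within $2\delta$ of $0$ or of $-1/\theta$. ∎

## III. Results

### A. Distribution of the LE

**Theorem 1.** Assume Eq. (2). There is a $\xi\in(0,\infty)$, depending only on $W$ and $E$, such that for all three definitions of $\gamma_L$ and every $\epsilon>0$:

(a) $\Pr(\gamma_L\le1/\xi-\epsilon)\to0$ as $L\to\infty$.

(b) There is a $c>0$ such that, for all large $L$,

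$$\Pr(\gamma_L\ge1/\xi+\epsilon)\le e^{-cL^2}.$$

Both statements are uniform in the admissible $Q_0$.

**Theorem 2.** Assume also that $E$ lies inside the spectrum, $|E|<4+W/2$. For $0<u<1/\xi$,

$$\Pr(\gamma_L\le1/\xi-u)\ge e^{-uL-o(L)}.$$

No normal law, whatever its variance, has both these tails.

**Corollary.** Assume Eq. (2). For every $q\ge0$,

$$\lim_{L\to\infty}\frac1L\ln\langle e^{qL\gamma_L}\rangle=\frac q\xi.\tag{6}$$

In particular the mean resistance is $\langle1/g\rangle=e^{2L/\xi+o(L)}$. For the first definition, Eq. (6) also holds for strips of length $L=nN$ as $N\to\infty$, uniformly in the integer $n\geq1$.

*Proof.* Since $|\gamma_L|\le C$, Eq. (6) follows from Theorem 1. On a strip, $\ln D_N$ is a sum over consecutive squares. Each square starts from an admissible matrix determined by the earlier ones. We condition successively and use the uniformity in $Q_0$. ∎

The next result concerns the bulk of the distribution. Let $g_n$ be the conductance of a sample of length $L$ and width $nL$.

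**Theorem 3.** Let $W$ be sufficiently large, $|E|\le W$, and let $n\ne n'$ be positive integers. There are no sequences $a_L,a_L'$ and $b_L,b_L'\to\infty$ for which

$$\frac{\ln g_n-a_L}{b_L}\quad\text{and}\quad\frac{\ln g_{n'}-a_L'}{b_L'}$$

both converge in distribution to a standard normal variable.

### B. The typical value of the LE

Under Eq. (2), $G_U$ converges to a Green function $G$ on $\mathbb Z^2$. The following lemma, proved in Appendix A, defines $\xi$.

**Lemma 4.** There is a norm $\mu$ on $\mathbb R^2$ such that

$$\frac1\ell\max_{|x|,|y|\le10\ell}\big|\ln|G(x,y)|+\mu(x-y)\big|\to0$$

in probability as $\ell\to\infty$. With $\kappa=1/\xi=\mu(\mathbf e_1)$, we have $\kappa\ge m$ and $\kappa|x|\le\mu(x)\le\kappa|x|_1$.

We now use boxes, as in multiscale analysis [14]. Fix $0<\epsilon<1/20$, put $\eta=\min(\epsilon/10,m/100)$, and let $\ell\le L/20$. Let $\Lambda$ consist of layers $3,\dots,L-1$, and put $U_x=\{y\in\Lambda:|x-y|\le2\ell\}$. Call $x$ *interior* if $U_x$ is a full square.

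An interior site is *good* if

$$\begin{aligned}|G_{U_x}(x,y)|&\le e^{\eta\ell-\kappa|x-y|}&&(y\in U_x),\\ |G_{U_x}(x,y)|&\ge e^{-\eta\ell-\kappa|x-y|_1}&&(|x-y|_1\le\ell).\end{aligned}\tag{7}$$

Any other site is good if the first line holds with $m$ in place of $\kappa$. Partition $\Lambda$ into rectangular *cells* with sides between $\ell$ and $2\ell$.

**Lemma 5.** (a) The probability that a given cell contains a bad site is at most $\delta_\ell$, where $0<\delta_\ell\to0$ as $\ell\to\infty$, independently of $L$.

(b) If $\ell$ is large and all sites are good, then

$$|G_\Lambda(x,y)|\le2e^{\eta\ell-d(x,y)},\qquad d(x,y)=(\kappa-2\eta)|\hat x_1-\hat y_1|+\eta|x_2-y_2|,\tag{8}$$

where $\hat x_1$ is the point of $[5\ell,L-5\ell]$ nearest to $x_1$. Moreover, for interior $x$ and $|x-y|_1\le\ell$,

$$|G_\Lambda(x,y)|\ge\tfrac12e^{-\eta\ell-\kappa|x-y|_1}.\tag{9}$$

*Proof.* (a) For non-interior sites, use Eq. (2), Markov's inequality and a union bound. For interior sites, embed the neighborhood of the cell in $\mathbb Z^2$. Summing over bonds $(w,w')$ that leave $U_x$,

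$$G(x,y)-G_{U_x}(x,y)=\sum G(x,w')G_{U_x}(w,y).\tag{10}$$

With high probability, the error in Lemma 4 is at most $\eta/3$ and $\|G_{U_x}\|\le e^{\eta\ell/3}$ for every $x$ in the cell. The right side of Eq. (10) is then at most $C\ell e^{2\eta\ell/3-2\kappa\ell}$ in modulus. Equation (7) follows.

(b) For a non-interior site, $\hat y_1$ is constant on $U_x$. So every good site satisfies

$$|G_{U_x}(x,y)|\,e^{d(x,y)}\le e^{\eta\ell-\eta|x-y|}.$$

If $(H_\Lambda-E)u=\delta_y$, then

$$u(x)=G_{U_x}(x,y)+\sum G_{U_x}(x,w)u(w'),\tag{11}$$

with the first term absent for $y\notin U_x$. In the sum, $|x-w|=2\ell$. Hence $\mathcal M=\max_x|u(x)|e^{d(x,y)}$ obeys $\mathcal M\le e^{\eta\ell}+C\ell e^{-\eta\ell}\mathcal M$.

This proves Eq. (8), and the same argument without a source shows that $G_\Lambda$ exists. For interior $x$ the sum in Eq. (11) is at most $C\ell e^{2\eta\ell-2\kappa\ell}$, which gives Eq. (9). ∎

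*Proof of Theorem 1(a).* Take $\ell=\lfloor\epsilon L\rfloor$. The number of cells is bounded, so with high probability all sites are good and $\|\mathcal G\|\le L^3$. Eliminating $\Lambda$ from the Schrödinger equation gives, in terms of blocks between layers,

$$\big(h_L-E-G_\Lambda(L-1,L-1)-i\big)\Psi_L=G_\Lambda(L-1,3)\Psi_2.$$

The matrix on the left is real symmetric apart from $-i$, so its inverse has norm at most one. By Eq. (8) and Lemma 1(b),

$$\|\Psi_L\|\le e^{-(\kappa-C\epsilon)L}\tag{12}$$

for all $b$ simultaneously. As $\epsilon$ is arbitrary, this proves (a). ∎

### C. The number of nearly optimal channels

In this subsection and the next, $\ell$ is a large constant. Put

$$\Delta=\lceil2\kappa\ell/\eta\rceil,\qquad K=\lfloor\epsilon L/(2\Delta)\rfloor,\qquad J=\lfloor(1-4\epsilon)L/\ell\rfloor.$$

A *starting set* $Z$ consists of $K$ sites with $\epsilon L\le z_1\le3\epsilon L$ whose rows are at least $\Delta$ apart. Put $Z'=Z+J\ell\mathbf e_1$.

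**Proposition.** One can choose $\ell$ and $c>0$, depending on $\epsilon$, so that for all large $L$ and every starting set,

$$\Pr\big(|\det\mathcal G(Z',Z)|\le e^{-(\kappa+\epsilon)KL}\big)\le e^{-cL^2}.$$

*Proof.* **Step 1: tuning a sparse set of sites to resonance.** Let

$$S=\{z+j\ell\mathbf e_1:z\in Z,\ 0\le j\le J\},\qquad F_\Lambda=\ln|\det G_\Lambda(Z',Z)|.$$

We claim that if all sites are good, then

$$\langle F_\Lambda\rangle_S\ge-(\kappa+6\eta)KL.\tag{13}$$

On $S$ define $\mathsf G(x,y)=e^{\kappa(x_1-y_1)/2}G_\Lambda(x,y)$. Split it as $\mathsf G=\mathsf D+\mathsf T+\mathsf R$, where $\mathsf D$ is the diagonal and $\mathsf T$ contains the entries $(y+\ell\mathbf e_1,y)$. By Eqs. (8) and (9):

- the entries of $\mathsf D$ have modulus between $\frac12e^{-\eta\ell}$ and $2e^{\eta\ell}$;
- the entries of $\mathsf T$ have modulus between $\frac12e^{-\eta\ell-\kappa\ell/2}$ and $2e^{3\eta\ell-\kappa\ell/2}$;
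- $\|\mathsf R\|\le Ce^{5\eta\ell-\kappa\ell}$ in the maximum row sum norm.

The last bound comes from the entries two steps forward. Backward entries sum to $O(e^{3\eta\ell-3\kappa\ell/2})$, and entries between different lattice rows sum to $O(e^{\eta\ell-\eta\Delta})$.

The Neumann series now gives

$$\mathsf G^{-1}=\mathsf D^{-1}-\mathsf D^{-1}\mathsf T\mathsf D^{-1}+\mathsf R',\qquad\|\mathsf R'\|\le Ce^{9\eta\ell-\kappa\ell}.\tag{14}$$

By the Schur complement formula, replacing the energies $V_S$ by $v$ replaces $\mathsf G^{-1}$ by $\mathsf A(v)=\mathsf G^{-1}+\mathrm{diag}(v-V_S)$. Jacobi's identity gives, for these energies,

$$\det G_\Lambda(Z',Z)=\pm e^{-\kappa KJ\ell/2}\,\frac{p(v)}{\det\mathsf A(v)},$$

where $p(v)$ is the minor of $\mathsf A(v)$ with rows $S\setminus Z$ and columns $S\setminus Z'$.

Evaluate $p$ at $v^*_x=V_x-1/\mathsf D(x,x)$, which removes the first term of Eq. (14). In this minor the second term is a diagonal matrix, with entries of modulus at least $e^{-3\eta\ell-\kappa\ell/2}/8$. These dominate $\mathsf R'$, because $\eta\le\kappa/100$. Thus

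$$|p(v^*)|\ge\big(e^{-3\eta\ell-\kappa\ell/2}/16\big)^{KJ}.$$

The values $v^*$ need not lie in the box distribution, but $|v^*_x|\le Ce^{\eta\ell}$, so Lemma 2(a) applies. For $v$ in the box, $|\det\mathsf A(v)|\le(Ce^{\eta\ell})^{|S|}$. Since $|S|\ell\le KL$, we obtain

$$\langle F_\Lambda\rangle_S\ge-(\kappa+5\eta+C/\ell)KL,$$

and hence Eq. (13).

**Step 2: from a rare event to the mean.** Whether a cell contains a bad site depends only on the energies within distance $2\ell$ of it. Each such event is therefore independent of all but a bounded number of the others. For small $\delta_\ell$, the Lovász local lemma [15] gives

$$\Pr(\text{all sites good})\ge(1-2\delta_\ell)^{L^2/\ell^2}\ge e^{-C\delta_\ell L^2/\ell^2}.$$

By Lemma 2(b), Jensen's inequality and Eq. (13),

$$e^{C\lambda^2L^2}\ge e^{-C\delta_\ell L^2/\ell^2}\exp\big\{-\lambda[(\kappa+6\eta)KL+\langle F_\Lambda\rangle]\big\}.$$

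Taking $\lambda=\sqrt{\delta_\ell}/\ell$ yields

$$\langle F_\Lambda\rangle\ge-(\kappa+6\eta)KL-C\sqrt{\delta_\ell}\,L^2/\ell.$$

Now $KL\ge\epsilon\eta L^2/(C\ell)$. The powers of $\ell$ match and $\delta_\ell\to0$, so we can fix $\ell$ such that

$$\langle F_\Lambda\rangle\ge-(\kappa+7\eta)KL.\tag{15}$$

**Step 3: restoring the boundary conditions.** Let $F=\ln|\det\mathcal G(Z',Z)|$. Multiply the first block row of $\mathcal H$ by $B$, and call the result $\tilde{\mathcal H}$. Its norm is bounded, and

$$e^F=|\tilde p/\det\tilde{\mathcal H}|,\qquad e^{F_\Lambda}=|p_\Lambda/\det(H_\Lambda-E)|,$$

where $\tilde p$ and $p_\Lambda$ are the minors with rows $Z$ and columns $Z'$ deleted.

In $\tilde p$, the coefficient of the product of all energies in layers $2$ and $L$ is $\pm p_0p_\Lambda$, where $p_0=\det[A+B(h_1-E)]$.

Set the energies in layer 1 equal to $-i$. For a unit vector $\phi$, the pair $(\Psi_1,\Psi_0)=(\phi,(h_1-E)\phi)$ is bounded and has $\mathrm{Im}\,\Psi_1^\dagger\Psi_0=-1$. Its distance from the kernel of $(A,B)$ is therefore at least $1/C$. So $|p_0|\ge C^{-L}$ at these energies, and Lemma 2(a) gives

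$$\langle\ln|\tilde p|\rangle\ge\langle\ln|p_\Lambda|\rangle-CL.$$

The ratio $\det\tilde{\mathcal H}/\det(H_\Lambda-E)$ is the determinant of a Schur complement of size $3L$ and norm at most $C(1+\|G_\Lambda\|)$. By Lemma 1(c), its mean logarithm is at most $CL\ln L$. Hence, for large $L$,

$$\langle F\rangle\ge\langle F_\Lambda\rangle-CL\ln L\ge-(\kappa+8\eta)KL.$$

**Step 4: concentration.** The product $KL$ is a fixed positive fraction of the number of variables. Lemma 2(b), with a small negative $\lambda$, gives

$$\Pr(F\le\langle F\rangle-2\eta KL)\le e^{-cL^2}.$$

Since $10\eta\le\epsilon$, the Proposition follows. ∎

### D. The upper tail

We show that the wave feeds many of these channels, and that they are unlikely to cancel all at once.

*Proof of Theorem 1(b).* Let $\mathbf e$ be a lattice direction. The Schrödinger equation at $x+\mathbf e$ shows that one of the four sites

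$$x+\mathbf e,\qquad x+2\mathbf e,\qquad x+\mathbf e\pm\mathbf e^\perp$$

carries an amplitude of at least $|\psi(x)|/C$. This is the cone property used in the theory of unique continuation [16].

Some site in layer 0 or 1 has $|\psi|\ge(2L)^{-1/2}$. Starting there, move in direction $\mathbf e_1$ until layer $2\epsilon L$ is reached. Then make $K\Delta\le\epsilon L/2$ moves in direction $\mathbf e_2$. Each of the latter raises the row by one or two and changes the layer by at most one. Keeping every $\Delta$th site gives a starting set $Z$ with

$$|\psi(z)|\ge e^{-C_1\epsilon L}\qquad(z\in Z).\tag{16}$$

Let $\mathcal R$ be the region $x_1\ge(1-4\epsilon)L$, which contains $Z'$. By Eq. (4), we may choose $C_1$, independent of $\epsilon$, so that also $\|\psi|_{\mathcal R}\|\le e^{C_1\epsilon L}\|\Psi_L\|$.

The set $Z$ is random, but there are at most $L^{2K}=e^{O(L\ln L)}$ starting sets. Outside an event of probability $e^{-cL^2}$, the determinant in the Proposition exceeds $e^{-(\kappa+\epsilon)KL}$ for all of them.

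By Lemma 1(a), the singular values of $\mathcal G(Z',Z)$ are at most $e^{C_2L}$. Therefore at least

$$k=\lceil\epsilon K/(C_2+\kappa+1)\rceil$$

of them are at least $e^{-(\kappa+2\epsilon)L}$.

Let $O$ be the $k\times K$ matrix that projects on the corresponding right singular vectors. Choose $I\subset Z$, with $|I|=k$, to maximize $|\det O_I|$. By Cramer's rule the entries of $O_I^{-1}O$ have modulus at most one, so $\|O_I^{-1}\|\le K$. It follows that

$$\|\mathcal G(\mathcal R,I)a\|\ge e^{-(\kappa+3\epsilon)L}\|a\|\qquad\text{for all }a\in\mathbb C^I.\tag{17}$$

For each fixed set $I$ of $k$ sites, let $\mathcal E_I$ be the event that Eq. (16) holds on $I$, that Eq. (17) holds, and that

$$\|\Psi_L\|\le e^{-[\kappa+(4+2C_1)\epsilon]L}.\tag{18}$$

We have shown that, apart from the exceptional event, Eq. (18) implies some $\mathcal E_I$.

Take two configurations $V,V'\in\mathcal E_I$ that differ only on $I$. The resolvent identity reads

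$$\psi'-\psi=-\mathcal G'(V'-V)\psi.$$

Restrict it to $\mathcal R$. Use Eq. (17) for $V'$, Eq. (16) for $V$, and Eq. (18) for both. The result is

$$\|V'-V\|\le2e^{-\epsilon L}.$$

So, given the energies outside $I$, the event $\mathcal E_I$ confines each of the $k$ remaining energies to an interval of length $2e^{-\epsilon L}$. Therefore

$$\sum_I\Pr(\mathcal E_I)\le\big(2L^2e^{-\epsilon L}/W\big)^k\le e^{-cL^2},$$

because $k$ is proportional to $L$. Since $\epsilon$ is arbitrary, Theorem 1(b) follows. ∎

### E. The lower tail

A single resonant site can raise the transmission exponentially. This is the mechanism of resonant tunneling [17].

*Proof of Theorem 2.* Take $\ell=\lfloor\epsilon L\rfloor$. With high probability all of the following hold:

- every site is good, $\|\mathcal G\|\le L^3$, and Eq. (12) holds;
- $|\psi(y)|\ge L^{-7}|\mathcal G(y,z)\psi(z)|$ for all $y,z$, and likewise for each column of $\mathcal G$, by Lemma 3;
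- every cell meeting the middle layer contains a site $z$ with $|\mathrm{Re}\,\sigma_z|\le W/2-\delta$, for a fixed $\delta>0$.

Here $\sigma_z$ is the self-energy of Eq. (5). The last statement is proved in Appendix B.

By Eq. (11) for the columns of $\mathcal G$, the bound (9) also holds for $\mathcal G$. Chaining it over $O(1/\epsilon)$ steps gives, for interior $x$ and $y$,

$$|\mathcal G(x,y)|\ge e^{-\kappa|x-y|_1-C\epsilon L}.$$

The cone property gives an interior site in a layer below $3\ell$ with $|\psi|\ge e^{-C\epsilon L}$. Choose $z$ as in the third item, in the cell where the row of that site meets the middle layer. Using also Eq. (4),

$$|\psi(z)|\ge e^{-\kappa L/2-C\epsilon L},\qquad\|P_L\mathcal G(\cdot,z)\|\ge e^{-\kappa L/2-C\epsilon L}.$$

Two uses of the resolvent identity express $\mathcal G(z,z)-G_\Lambda(z,z)$ through two factors of $G_\Lambda$ joining $z$ to the ends, and one factor of $\mathcal G$. Since $G_\Lambda$ is real, Eq. (8) gives

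$$|\mathrm{Im}\,\sigma_z|=\frac{|\mathrm{Im}\,\mathcal G(z,z)|}{|\mathcal G(z,z)|^2}\le e^{-(\kappa-C\epsilon)L}.$$

By Eq. (5), replacing $V_z$ by $v$ changes $\Psi_L$ by

$$\Phi\left(\frac1{v-\sigma_z}-\mathcal G(z,z)\right),\qquad\Phi=\frac{\psi(z)\,P_L\mathcal G(\cdot,z)}{\mathcal G(z,z)^2},$$

and $\|\Phi\|\ge e^{-(\kappa+C_3\epsilon)L}$.

Put $r=e^{-(u+2C_3\epsilon)L}$. For small $\epsilon$ we have $r\ge|\mathrm{Im}\,\sigma_z|$, since $u<\kappa$. If $|v-\mathrm{Re}\,\sigma_z|\le r$, the change has norm at least $\|\Phi\|/(4r)$. This is far larger than the original value in Eq. (12), and the new amplitude exceeds $e^{-(\kappa-u-C_3\epsilon/2)L}$.

Some fixed site plays the role of $z$ with probability at least $1/(2L^2)$. Resampling its energy leaves the disorder distribution unchanged and hits the window with probability $2r/W$. Thus

$$\Pr(\gamma_L\le\kappa-u)\ge r/(WL^2).$$

Letting $\epsilon\to0$ completes the proof. ∎

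### F. The bulk of the distribution

We write the log conductance as a maximum over overlapping strips. A similar representation is used for passage times in Ref. [18].

*Proof of Theorem 3.* Here $\mathcal G=(H-E-iP_1-iP_L)^{-1}$, and $g=4\sum|\mathcal G(y,x)|^2$, with $x$ in layer 1 and $y$ in layer $L$.

Divide $L$ rows into eight nearly equal blocks, and repeat the pattern $n$ times around the cylinder. Let $\Gamma_j$ consist of the rows within distance $L/20$ of block $j$. Let $\mathcal G_j$ be the Green function restricted to $\Gamma_j$, extended by zero. Put

$$\theta_j=\ln\sum_{x\in\text{block }j}\ \sum_y|\mathcal G_j(y,x)|^2.$$

The large disorder bound of Ref. [12] is unaffected by the absorbing terms. It states that

$$\langle|\mathcal G(x,y)|^{1/2}\rangle\le C_0(C_0/W)^{|x-y|_1/2},$$

with an absolute constant $C_0$, and likewise for $\mathcal G_j$. By the resolvent identity and Markov's inequality, with high probability

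$$|\mathcal G(y,x)-\mathcal G_j(y,x)|\le L^C(C_0/W)^{21L/20-2}$$

for all the pairs in these sums. On the other hand $\|M_n\|\le2W$, so $g\ge(2W)^{-2L}$. For large $W$ the error is negligible, and with high probability

$$\ln g_n=\max_j\theta_j+O(1).$$

Non-adjacent $\theta_j$ are independent, and the laws of adjacent pairs do not depend on $n$. Let $\pi_n(t)=\Pr(\max_j\theta_j>t)$. The probability that two non-adjacent $\theta_j$ exceed $t$ is $O(\pi_n(t)^2)$. Outside that event, the maximum exceeds $t$ exactly when there is one index with $\theta_j>t\ge\theta_{j-1}$. Hence

$$\pi_n(t)=n\sum_{j=1}^8\Pr(\theta_j>t\ge\theta_{j-1})+O(\pi_n(t)^2).$$

Each $\Pr(\theta_j>t)$ is at most $\pi_n(t)$, for every $n$. So, uniformly in $t$ and $L$,

$$\pi_{n'}(t)=\frac{n'}n\,\pi_n(t)+O(\pi_n(t)^2).\tag{19}$$

Suppose both normal limits hold, and let $\mathcal N$ be the standard normal tail. At $t=a_L+b_L\tau$,

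$$\pi_n\to\mathcal N(\tau),\qquad\pi_{n'}=\mathcal N(\alpha_L\tau+\beta_L)+o(1),$$

where $\alpha_L=b_L/b_L'$ and $\beta_L=(a_L-a_L')/b_L'$. Equation (19) at two large values of $\tau$ shows that $\alpha_L$ and $\beta_L$ are bounded.

For a limit point $(\alpha,\beta)$, Eq. (19) gives $\mathcal N(\alpha\tau+\beta)/\mathcal N(\tau)\to n'/n$ as $\tau\to\infty$. But this ratio can only tend to $0$, $1$ or $\infty$, a contradiction. ∎

## IV. Conclusion

A localized square does not behave like a wire with a smaller value of $\Sigma$. It has a number proportional to $L$ of channels with nearly the optimal decay rate. To make the sample unusually resistive, all of them must be suppressed, whereas one resonance makes it unusually conductive. The positive moments are governed by the single parameter $L/\xi$, but through the linear law (6) rather than the Gaussian law (1).

These results do not conflict with the data of Ref. [4], which concern the bulk of the distribution at finite $L$. The negative skewness reported there at strong disorder has the sign that our tails suggest. The results do limit how the data can be extrapolated. If the left side of Eq. (1) converges uniformly near $q=0$ in the complex plane, as it does in 1D, then Eq. (6) forces $\Sigma\to0$.

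We have not proved the variance exponent $2/3$ or a Tracy–Widom limit. Theorem 3 leaves open one exceptional aspect ratio, and we say nothing about $L\ll\xi$. Theorems 1 and 2 apply at any disorder for which Eq. (2) holds.

## Appendix A: Decay rate of the Green function

For positive potentials, which correspond to energies below the spectrum, Lemma 4 is a version of Zerner's shape theorem [19]. Lemma 3 takes the place of positivity.

By Eq. (2) and the resolvent identity, $G_U(x,y)$ converges in $L^{s/2}$ as rectangles increase to $\mathbb Z^2$. The limit $G$ inherits Eq. (2), Lemma 3 and the lattice symmetries. Put $f(x,y)=-\ln|G(x,y)|$. Lemma 3 gives

$$f(x,y)\le f(x,z)+f(z,y)+\zeta,\qquad\zeta\ge0,\quad\Pr(\zeta>t)\le Ce^{-t}.\tag{A1}$$

We first bound $f$ at short distances. We use the a priori bound $\langle|G_U(x,y)|^{1/2}\rangle\le C$, valid for every finite $U$ [12].

For neighbors $x,y$, let $S$ consist of these two sites and their six neighbors. The Schur complement gives $G_U(x,y)=\pm p/\det(V_S-\Theta)$, where $\Theta$ is independent of $V_S$. By the a priori bound, the denominator has a bounded moment of some positive order.

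The cofactor $p$ is multi-affine in the six outer energies. Its top coefficient is $\pm1$, the hopping from $x$ to $y$. Thus $\langle|p|^{-1/2}\rangle\le C$, and $f(x,y)$ has an exponential upper tail. The same holds for $f(x,x)=\ln|V_x-\sigma_x|$.

Equation (2) controls the lower tails. With Eq. (A1) we obtain, for every finite $r\ge1$,

$$\|f(x,y)-f(x',y')\|_{L^r}\le C_r\big(|x-x'|+|y-y'|\big).\tag{A2}$$

By Eq. (A1), $\langle f(0,v)\rangle+C$ is subadditive in $v$. So $\mu(v)=\lim_n\langle f(0,nv)\rangle/n$ exists. Equation (2) and Jensen's inequality give $\mu(v)\ge m|v|$. Thus $\mu$ extends to a norm with the symmetries of the square, which implies $\kappa|v|\le\mu(v)\le\kappa|v|_1$.

Split the segment from $0$ to $nv$ into pieces of length $kv$. Equation (A1) and the ergodic theorem give

$$\limsup_n\big\langle[f(0,nv)/n-\mu(v)]_+\big\rangle\le\big|\langle f(0,kv)\rangle/k-\mu(v)\big|+C/k.$$

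The right side vanishes as $k\to\infty$. Since the means converge, $f(0,nv)/n\to\mu(v)$ in $L^1$.

Finally, interpolate $f(\ell x,\ell y)/\ell$ multilinearly on $[-10,10]^4$. These functions converge in probability to $\mu(x-y)$ at rational points. By Eq. (A2) with $r>4$ and Kolmogorov's continuity criterion, they are tight in the uniform norm. The convergence is therefore uniform, which proves Lemma 4. ∎

## Appendix B: Existence of resonant sites

On $\mathbb Z^2$ put $v_x=V_x-1/G(x,x)$. We show that $\Pr(|v_x|<W/2)>0$ whenever $|E|<4+W/2$, by a counting argument in the spirit of Ref. [13].

For a large square $U$, the inverse of the block $G(U,U)$ is $H_U-E-\Theta$. The matrix $\Theta$ is real symmetric, independent of the energies in $U$, and supported on the boundary of $U$. The a priori bound ensures that it is almost surely finite.

Compare a configuration with all energies in $U$ close to $-W/2$ to one with all of them close to $W/2$. The interval $(E-W/2,E+W/2)$ meets the free band $(-4,4)$. The numbers of negative eigenvalues of $H_U-E-\Theta$ therefore differ by at least $c|U|-C|U|^{1/2}>0$.

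Pass from one configuration to the other one site at a time. At some step the determinant vanishes, so $|v_x|<W/2$ in the intermediate configuration. Draw the two configurations uniformly from the stated ranges. The intermediate laws are then absolutely continuous with respect to the disorder distribution, which proves the claim.

Choose $\delta>0$ with $\Pr(|v_x|<W/2-2\delta)>0$. By the ergodic theorem, a square of side $\ell$ contains such a site with high probability.

For $\ell=\lfloor\epsilon L\rfloor$, Eqs. (7), (10) and (11) show that $1/G(x,x)$ and $1/\mathcal G(x,x)$ both differ from $1/G_{U_x}(x,x)$ by an exponentially small amount. This holds throughout a cell with high probability. As the number of cells is bounded, the statement used in Sec. III E follows. ∎
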